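\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Online Bandwidth Allocation with Polylogarithmically Many\\ Reassignments of Every Call}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calls of arbitrary integer sizes arrive and leave online. Each needs a contiguous part of a band of length $M$, and calls may be reassigned to make room. Earlier work bounds the reassignments caused by a request. We bound the reassignments suffered by each individual call.

We give a deterministic algorithm that leaves no gap in the band and reassigns the $j$-th call $O(\log^4M\log\log M\cdot\log(j+1))$ times in its whole life, however long it stays. Conversely, for $\log^2M\le N\le2^{\sqrt M}$, every online algorithm, even a randomized one, can be forced to reassign one of $N$ calls $\Omega(\log M\log N)$ times. Similar bounds hold, with $1/\eps$ in the role of $M$, if an $\eps$ fraction of the space may be wasted.

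The same method gives a cost-oblivious storage reallocator with footprint ratio $1+\eps$ and overhead polylogarithmic in $\eps^{-1}\log M$, simultaneously for all monotone subadditive costs. The previous bound was $O(\eps^{-1}\log\eps^{-1})$.

\vskip 3mm
\noindent{\bf Classification:} Algorithms and data structures
\end{abstract}

\section{Introduction and motivation}

A base station divides its band among calls that come and go. If each call needs a contiguous interval, the free bandwidth soon breaks into pieces. Suppose that calls of sizes $2,1,2,1$ fill a band of length $6$ in this order, and that both calls of size $2$ leave. Four units are free, but a call of size $3$ can be admitted only after another call is reassigned. A reassignment disturbs a user, so there should be few of them.

In OVSF code assignment, the sizes are powers of two and the intervals are subtrees of a complete binary tree. Erlebach et al.~\cite{E04} gave an online algorithm whose competitive ratio is linear in the height of the tree. Fori\v{s}ek et al.~\cite{F07} showed that $O(1)$ amortized reassignments per request suffice; see \cite{CTZ10,MO09} for explicit constants.

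This leaves two questions. The first is what happens when the sizes are arbitrary, since rounding to powers of two can waste almost half of the band. The second is who bears the reassignments. A bound per request allows one long call to be disturbed again and again by the traffic around it. The guarantee that a user would want is a small bound on the number of times \emph{that user} is moved.

We show that such a guarantee can be given deterministically, for arbitrary sizes and at full load. Let $M$ be the bandwidth, $N$ the number of calls, and $\eps$ the permitted fraction of wasted space.

\begin{itemize}
\item With no waste at all, every call is reassigned $O(\log^4M\log\log M\cdot\log N)$ times. In a band of length $(1+\eps)M$, the quantity $\log M$ can be replaced by $\log(\eps^{-1}\log N)$ (Theorem~\ref{thm:percall}).
\item A product of two logarithms is necessary. For $R=\min\{M,1/\eps\}$ and $\log^2R\le N\le2^{\sqrt R}$, some call must be reassigned $\Omega(\log R\log N)$ times (Theorem~\ref{thm:lower}). In this range the dependence on $N$ in our upper bound is optimal.
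\item One algorithm has overhead polylogarithmic in $\eps^{-1}\log M$ for all monotone subadditive reassignment costs at once (Theorem~\ref{thm:oblivious}).
\item In the amortized measure of \cite{F07}, arbitrary sizes need only $O(\log^3\eps^{-1}\log\log\eps^{-1})$ reassignments per request, independently of $M$ and $N$ (Theorem~\ref{thm:unit}).
\end{itemize}

Three technical proofs are given in the Appendix.

\section{Problem definition}

The input is an online sequence of requests of two kinds:
\begin{itemize}
\item[{\bf A)}] {\bf insertion} of a new call $x$ with a positive integer size $s(x)$;
\item[{\bf B)}] {\bf deletion} of a specified live call.
\end{itemize}
The total size $V$ of the live calls never exceeds a known integer $M\ge4$. After each request, an \emph{allocator} assigns to each live call $x$ a half-open interval of length $s(x)$ in $[0,\infty)$, so that the intervals are disjoint. A call is \emph{reassigned} in a request if it is live both before and after the request and its interval changes. We write $\mu(x)$ for the number of requests so far in which $x$ was reassigned.

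Let $0\le\eps\le1/2$. An allocator has \emph{slack} $\eps$ if after each request all calls lie in $[0,(1+\eps)V]$. It has \emph{fixed-band slack} $\eps$ if they lie in $[0,(1+\eps)M]$. The second requirement is weaker, and our lower bound is proved for it. Logarithms are binary.

\begin{obs}\label{obs:floor}
An allocator with slack $1/(2M)$ yields one with slack $0$ and no additional reassignments.
\end{obs}

Indeed, round all left endpoints down to integers. As the sizes are integers, the intervals stay disjoint, and they now lie in $[0,V]$.

As a tool we use a weighted version of the problem, in which each call arrives with a weight $w(x)>0$ that is unrelated to its size. An allocator has \emph{weighted overhead} $C$ if at all times
\[
\sum_x w(x)\mu(x)\le C\sum_x w(x).
\]
Here and below, such sums range over all calls inserted so far, including the deleted ones. Arbitrary movement costs of this kind have been studied for bin packing in \cite{GGKW17}.

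With calls read as memory blocks, our problem is known as \emph{memory} or \emph{storage reallocation}. If nothing may be moved, a factor $\Omega(\log M)$ of space is lost even by randomized algorithms; see \cite{B26} and the references there. If a constant factor of space may be lost, $O(1)$ amortized moves per request suffice \cite{BFKS09}. For slack $\eps$, Bender et al.~\cite{B17} gave a \emph{cost-oblivious} allocator, which satisfies
\begin{equation}\label{eq:oblivious}
\sum_x f(s(x))\,\mu(x)\le C\sum_x f(s(x))
\end{equation}
with $C=O(\eps^{-1}\log\eps^{-1})$ for every non-negative, non-decreasing, subadditive function $f$. We know of no better cost-oblivious bound, and of no better bound for $f=1$ with unrestricted sizes.

The linear cost $f(s)=s$ is much better understood. Kuszmaul~\cite{K23} obtained expected overhead $O(\log\eps^{-1})$ for tiny objects. For arbitrary objects, Farach-Colton et al.~\cite{FKSW24} obtained $\widetilde O(\eps^{-1/2})$, and Jin~\cite{J26} recently obtained $O(\log^4\eps^{-1}(\log\log\eps^{-1})^2)$, together with a lower bound of $\Omega(\log\eps^{-1})$. Jin's results also show that a deterministic allocator must sometimes move $\eps^{-\Omega(1)}$ objects in a single request. So a polylogarithmic worst-case bound \emph{per request} is impossible for arbitrary sizes. None of these papers gives a worst-case bound \emph{per call}.

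Our algorithm takes two ideas from this line of work. Filling a hole with a substitute that is cheap to remove comes from \cite{FKSW24}. Producing substitutes by grouping objects into bundles of equal size, by means of sunflowers, is due to Jin~\cite{J26}, who builds on Erd\H{o}s and S\'ark\"ozy~\cite{ES92}. The rebuilding schedule is the logarithmic method \cite{BS80}. The main new ingredient is a layout that supports arbitrary weights. It allows us to protect individual calls by doubling their weights, in the manner of the multiplicative weights method \cite{AHK12}.

\section{The algorithm}\label{sec:alg}

We first construct an allocator with small weighted overhead. In this section the sizes may be any positive reals. There are two parameters: an upper bound $n\ge4$ on the number of live calls, and the desired slack $\delta\in(0,1/2]$. Put
\[
h=\lceil\log(n/\delta)\rceil .
\]
All weights are rounded up to powers of two. The calls of one rounded weight form a \emph{class}.

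Suppose that we simply stored the calls without gaps, heaviest first. A request would then shift no call heavier than its own. This is cheap if only a few calls have any given weight, but a class may be large. We therefore combine the calls into a few large \emph{blocks} and sort the blocks by weight instead. A block must keep its length when one of its calls leaves. For this reason it is made of interchangeable parts.

\begin{definition}
A \emph{pile} is a family of disjoint non-empty sets of calls, called \emph{bundles}, together with a number called its \emph{width}. The bundles have a common cardinality smaller than $2h$, and each has total size at most the width. Each bundle is stored in a \emph{cell}, an interval whose length is the width. The pile has \emph{waste} at most $z$ if the unused part of each cell is at most $z$ times the number of calls in that cell.
\end{definition}

The following form of the bundling argument of \cite{ES92,J26} is proved in the Appendix.

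\begin{lemma}\label{lem:pile}
There is $\lambda=O(\log h)$, $\lambda\ge3$, such that every non-empty set $Y$ of calls of sizes at most $\sigma$ contains a pile with at least $|Y|/\lambda$ calls and with waste at most $2^{-h}\sigma$.
\end{lemma}

The allocator maintains four invariants.
\begin{itemize}
\item[{\bf P1:}] Each class is partitioned into piles. Each pile has a \emph{level} in $\{0,\dots,h\}$, and a class has at most $3\lambda$ piles of any one level.
\item[{\bf P2:}] The cells of a pile with $q$ bundles are grouped into \emph{blocks}. There is one block of $2^j$ consecutive cells for each term $2^j$ in the binary expansion of $q$.
\item[{\bf P3:}] The blocks of all classes are laid out from position $0$ without gaps, in the order of non-increasing weight, with older blocks first among equals. The weight of a block is the total rounded weight of its calls.
\item[{\bf P4:}] Every pile has waste at most $2^{-h}V$.
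\end{itemize}
The length and the weight of a block never change. Whenever a block is created or destroyed, the blocks after it are shifted so that P3 holds. Layouts in the middle of a request are only computed; the last one is carried out.

\subsection{Procedure {\sc Insert}}

Each class has a clock $t$, initially $0$, which is advanced by Procedure {\sc Tick} (Algorithm~\ref{alg:tick}). Procedure {\sc Insert}$(x)$ consists of running {\sc Tick}$(\{x\})$ in the class of $x$.

\begin{algorithm}[htb]
\caption{Procedure {\sc Tick}$(X)$ in one class; $X$ is empty or contains one call.}
\label{alg:tick}
\begin{algorithmic}[1]
\State $t:=t+1$; let the \emph{index} $i$ be the largest integer $i\le h$ such that $2^i$ divides $t$
\State\label{ln:collect}destroy the piles of levels $\le i$ and their blocks; let $Y$ be their calls together with $X$
\While{$|Y|>2$}
\State let $Y'$ be the $\lceil|Y|/2\rceil$ smallest calls of $Y$, and $\sigma$ the largest size in $Y'$
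\State\label{ln:extract}take a pile from $Y'$ by Lemma~\ref{lem:pile} and give it level $\min\{i,\lceil\log|Y|\rceil-2\}$
\State create its blocks and remove its calls from $Y$
\EndWhile
\State\label{ln:single}make each remaining call a pile of level $0$ with no waste, and create its block
\end{algorithmic}
\end{algorithm}

\subsection{Procedure {\sc Delete}}

A deletion (Algorithm~\ref{alg:delete}) breaks one bundle. The smallest block of its pile supplies a substitute, and the other calls of the broken bundle enter their class again.

\begin{algorithm}[htb]
\caption{Procedure {\sc Delete}$(x)$.}
\label{alg:delete}
\begin{algorithmic}[1]
\State let $A$ be the bundle of $x$, and $B$ the smallest block of its pile, with $2^j$ cells
\State take $A$ out of its cell and out of the pile
\State\label{ln:subst}if that cell is not in $B$, move any bundle of $B$ into it
\State\label{ln:split}destroy $B$; store its remaining $2^j-1$ bundles in new blocks of $2^{j-1},\dots,2,1$ cells
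\State discard the pile if it is empty
\State run {\sc Tick}$(\emptyset)$, and then {\sc Tick}$(\{y\})$ for each $y\in A\setminus\{x\}$, in the class of $x$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:small}
In a tick of index $i$, the set $Y$ formed on line~\ref{ln:collect} has at most $5\cdot2^i$ calls.
\end{lemma}
\begin{proof}
If $i=h$, then $|Y|\le n\le2^h$. Otherwise $t-2^i$ is a multiple of $2^{i+1}$, so either it is $0$, or tick number $t-2^i$ had index greater than $i$. That tick assigned levels $\le i$ only when at most $2^{i+2}$ calls remained. Each of the $2^i$ later ticks, including the present one, adds at most one call to these levels. Line~\ref{ln:subst} of {\sc Delete} does not change the level of any call.
\end{proof}

\begin{theorem}\label{thm:correct}
Invariants P1--P4 hold after every request, and the allocator has slack $\delta$. The bound on the number of piles in P1 holds also during requests.
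\end{theorem}
\begin{proof}
P2 and P3 hold by construction; line~\ref{ln:split} of {\sc Delete} decrements a binary counter.

A tick that creates piles of level $j$ first destroys all older piles of that level in its class. It creates them on line~\ref{ln:extract} only while $2^{j+1}<|Y|\le5\cdot2^j$, where for $j=i$ we use Lemma~\ref{lem:small}. Each of them removes at least a $1/(2\lambda)$ fraction of $Y$, so there are at most $1+2\lambda\ln(5/2)$ of them. Line~\ref{ln:single} adds at most two piles. The total is at most $2\lambda+3\le3\lambda$, which gives P1.

For P4, consider a pile of level $j$ created on line~\ref{ln:extract}. At that moment $|Y|>2^{j+1}$, so more than $2^j$ live calls of the class had size at least $\sigma$. The pile is destroyed within $2^j$ further ticks, and every deletion in the class causes a tick. Hence, if the pile exists at the end of a request, one of these calls is still live. Thus $\sigma\le V$, and P4 follows from Lemma~\ref{lem:pile}.

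By P3 and P4, the blocks fill an initial interval of length at most $V+n2^{-h}V\le(1+\delta)V$.
\end{proof}

\section{Complexity}

We first bound the weighted overhead. We then turn it into bounds for individual calls and for unknown cost functions, and finally prove the lower bound.

\subsection{Weighted overhead}

\begin{lemma}\label{lem:created}
After $I$ insertions into a class, the blocks created so far in that class contained, at their creation, at most $32h(h+1)I$ calls in total.
\end{lemma}
\begin{proof}
There were at most $I$ deletions, each causing fewer than $2h$ ticks. So the number of ticks is $T\le2hI$. At most $T/2^i$ of them have index $i$. By Lemma~\ref{lem:small}, the new piles contained at most $5(h+1)T\le10h(h+1)I$ calls in total.

Consider a pile that starts with $q\le2^h$ bundles and loses $d$ of them by deletions. A deletion creates blocks with $2^j-1$ cells in total, where $2^j$ is the largest power of two dividing the current number of bundles. Among $d$ consecutive integers, at most $d/2^j+1$ are divisible by $2^j$. Counting the initial blocks as well, the blocks created for this pile have at most
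\[
q+\sum_{j:\,2^j\le q}2^j\bigl(d/2^j+1\bigr)\le3q+(h+1)d
\]
cells. Multiply by the cardinality of the bundles and sum over all piles. The result is at most $30h(h+1)I+2h(h+1)I$.
\end{proof}

\begin{lemma}\label{lem:light}
At every moment and for every $\omega>0$, the blocks of weight at most $\omega$ have total weight at most $K\omega$, where $K=6\lambda h(h+1)+1$. If there is only one class, $K=6\lambda(h+1)$ suffices.
\end{lemma}
\begin{proof}
The blocks of one pile have distinct weights whose ratios are powers of two. Those of weight at most $\omega$ therefore weigh at most $2\omega$ together, and one class contributes at most $6\lambda(h+1)\omega$. Classes of weight above $\omega$ contribute nothing. There are at most $h$ classes with weights in $(2^{-h}\omega,\omega]$. All lighter calls together weigh at most $n2^{-h}\omega\le\omega$.
\end{proof}

\begin{theorem}\label{thm:weighted}
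For at most $n$ live calls with arbitrary sizes and weights, the allocator has slack $\delta$ and weighted overhead $O(h^4\log h)$, where $h=\lceil\log(n/\delta)\rceil$. If all weights are equal, the overhead is $O(h^3\log h)$.
\end{theorem}
\begin{proof}
Let $W'$ be the total rounded weight inserted; it is at most twice the true total. A call can change its position in three ways. It can be put into a new block, which costs at most $32h(h+1)W'$ in total by Lemma~\ref{lem:created}. It can be part of a substitute on line~\ref{ln:subst} of {\sc Delete}, which costs at most $2hW'$ in total. Finally, its block can be shifted. By P3, creating or destroying a block of weight $\omega$ shifts only blocks of weight at most $\omega$. Each block is created once and destroyed at most once, so by Lemma~\ref{lem:light} the shifts cost at most $2K\cdot32h(h+1)W'$.
\end{proof}

When there are many calls, similar ones can be packed into pages first. This gives the following variant, proved in the Appendix.

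\begin{lemma}\label{lem:pages}
Let $0<\eps\le1/2$ and let $\Lambda\ge2$ be an integer. Suppose that there are at most $2^\Lambda$ live calls, that all sizes are within a factor $2^\Lambda$ of each other, and that so are all weights. Then there is a deterministic allocator with slack $\eps$ and weighted overhead $O(L^4\log L)$, where $L=\log(\Lambda/\eps)$.
\end{lemma}

\subsection{Reassignments of a single call}

A weighted allocator avoids moving heavy calls. We use this by doubling the weight of a call whenever it has been moved too often. A bound on the average number of reassignments then becomes a bound on an exponential moment.

\begin{lemma}\label{lem:doubling}
Let $\mathcal A$ be a deterministic allocator with weighted overhead $C$, a positive integer. There is a deterministic allocator with the same slack such that, at all times,
\begin{equation}\label{eq:moment}
\sum_x w(x)\,2^{\mu(x)/(4C)}\le3W,\qquad\text{where }W=\sum_x w(x).
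\end{equation}
It runs $\mathcal A$ on the same calls, using only weights between $\min_x w(x)$ and $W$.
\end{lemma}
\begin{proof}
Each request is passed to $\mathcal A$. For each live call we count how many times $\mathcal A$ has reassigned it since it was last inserted into $\mathcal A$. While some count is at least $4C$, we \emph{promote} that call: we delete it from $\mathcal A$ and insert it again, as a new call with twice its current weight. When all counts are below $4C$, we carry out the current layout of $\mathcal A$.

Consider a moment when a promotion is about to be made. Let $Q$ be the sum, over all promotions so far including this one, of the weight of the promoted call before doubling. The weight moved by $\mathcal A$ is at least $4CQ$. The weight inserted into $\mathcal A$ is at most $W+2Q$. Hence $4CQ\le C(W+2Q)$, that is,
\[
Q\le W/2 .
\]
In particular, the doubled weight is at most $W$. Each promotion adds at least $\min_x w(x)$ to $Q$, so the loop terminates.

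Suppose that $x$ has been promoted $g(x)$ times. Its promotions contribute $w(x)(2^{g(x)}-1)$ to $Q$, and therefore $\sum_x w(x)2^{g(x)}\le3W/2$. In a request that reassigns $x$, either $x$ is promoted, or its count grows and stays below $4C$. Thus
\[
\mu(x)\le g(x)+(4C-1)(g(x)+1)<4C(g(x)+1),
\]
and (\ref{eq:moment}) follows.
\end{proof}

\begin{theorem}\label{thm:percall}
There are deterministic allocators with the following guarantees.
\begin{itemize}
\item[(a)] With slack $0$, the $j$-th inserted call is reassigned $O(\log^4M\log\log M\cdot\log(j+1))$ times in total, even on an infinite sequence of requests.
\item[(b)] With slack $\eps>0$, on sequences with $N\ge4$ insertions, every call is reassigned $O(L^4\log L\cdot\log N)$ times, where $L=\log(\eps^{-1}\log(MN))$.
\item[(c)] With fixed-band slack $\eps>0$, the same holds with $L=\log(\eps^{-1}\log N)$.
\end{itemize}
The number $N$ need not be known in advance.
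\end{theorem}
\begin{proof}
(a) Apply Lemma~\ref{lem:doubling} to Theorem~\ref{thm:weighted} with $n=M$ and $\delta=1/(2M)$, and use Observation~\ref{obs:floor}. Give the $j$-th call $x_j$ the weight $1/j^2$. Then $W\le2$, and (\ref{eq:moment}) gives $\mu(x_j)\le4C\log(6j^2)$.

(b) Let $N_e=2^{2^e}$ for $e\ge1$. Phase $e$ ends just before insertion number $N_e+1$. At the start of each phase we feed the live calls to a fresh allocator and switch to its layout, which reassigns each call at most once. In phase $e$ we apply Lemma~\ref{lem:doubling}, with unit weights, to Lemma~\ref{lem:pages} with $\Lambda=\lceil\log(MN_e)\rceil$. The phase involves at most $N_e$ calls, so all weights used lie in $[1,N_e]$. By (\ref{eq:moment}), a call is reassigned at most $1+4C\log(3N_e)=O(C2^e)$ times in the phase. Every phase that is started has $N_e\le N^2$. Hence $C=O(L^4\log L)$, and the sum over the phases is $O(C\log N)$.

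(c) Proceed as in (b), but in phase $e$ give each call of size at most $\eps M/(2N_e)$ a private slot in the last $\eps M/2$ units of the band. The other calls are handled with slack $\eps/2$, and for them $\Lambda=\lceil\log(2N_e/\eps)\rceil$ suffices.
\end{proof}

A bound per call also bounds the total cost when every user has a private cost of being moved, unknown to the allocator. The method applies to the aligned model of \cite{E04,F07} as well.

\begin{corollary}
In an OVSF code tree of height $h\ge2$, which may be completely full, a deterministic online algorithm can change the code of the $j$-th call only $O(h^4\log(j+1))$ times.
\end{corollary}
\begin{proof}
Run the algorithm with this $h$ and with $n=2^h$. In place of Lemma~\ref{lem:pile}, take the calls of the most frequent size as one-call bundles without waste, so that $\lambda=h+1$. The length of each block is then a power of two.

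Place the blocks in the order of P3 by the Kraft--Chaitin rule \cite{C75}: each goes to the left end of the smallest maximal free subtree that can hold it. This rule keeps the sizes of the maximal free subtrees distinct, so it succeeds whenever the free bandwidth suffices. The position of a block depends only on the blocks preceding it in the order. The proof of Theorem~\ref{thm:weighted} therefore applies, with $K=O(h^3)$. Since bundles have one call, the bound in Lemma~\ref{lem:created} becomes $O(hI)$. The weighted overhead is $O(h^4)$, and we finish as in Theorem~\ref{thm:percall}(a).
\end{proof}

\subsection{Amortized bounds}

If the cost of a move depends only on the size of the call, a different choice of weights removes the dependence on $N$.

\begin{theorem}\label{thm:oblivious}
For $\eps>0$ there is a deterministic allocator with slack $\eps$ that satisfies (\ref{eq:oblivious}) for all non-negative, non-decreasing, subadditive functions $f$ simultaneously, with overhead
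\[
O(L^4\log L\cdot\log\log M),\qquad L=\log(\eps^{-1}\log M).
\]
With slack $0$, overhead $O(\log^4M(\log\log M)^2)$ can be achieved.
\end{theorem}
\begin{proof}
Start a fresh allocator just before the insertions numbered $1,M+1,2M+1,\dots$, and feed it the live calls. At most $M$ calls are carried into an epoch in this way. By subadditivity, their costs $f(s(x))$ sum to at most $Mf(1)$, which is at most the total cost of the $M$ new calls of the preceding epoch. It is therefore enough to prove the bound within one epoch, counting the carried calls as insertions. There are at most $2M$ insertions.

Group the calls by the value of $\lfloor\log s(x)\rfloor$. Give the $j$-th call of each group the weight $2M/j\ge1$. The total weight is at most $2MZ$, where $Z=(1+\log M)(1+\ln(2M))$. We can thus apply Lemma~\ref{lem:doubling} to Lemma~\ref{lem:pages} with $\Lambda=O(\log M)$ and $C=O(L^4\log L)$.

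Suppose that a group $G$ has received $a\ge1$ calls. Each has weight at least $2M/a$, so (\ref{eq:moment}) gives
\[
\frac1a\sum_{x\in G}2^{\mu(x)/(4C)}\le3Z .
\]
By convexity, $\sum_{x\in G}\mu(x)\le4Ca\log(3Z)$. The costs of any two calls in $G$ differ by a factor of at most $2$, since $f$ is non-decreasing and $f(2s)\le2f(s)$. Hence (\ref{eq:oblivious}) holds for each group with overhead $8C\log(3Z)=O(C\log\log M)$. For slack $0$, take $\eps=1/(2M)$ and use Observation~\ref{obs:floor}.
\end{proof}

For small $\eps$ this improves on \cite{B17} whenever $\log\log M\le\eps^{-1/6}$. For the plain number of reassignments in a fixed band, the dependence on $M$ can be removed too. The proof, in the Appendix, passes the small calls to the algorithm of \cite{F07}.

\begin{theorem}\label{thm:unit}
For $0<\eps\le1/4$ there is a deterministic allocator with fixed-band slack $\eps$ that makes $O(\log^3\eps^{-1}\log\log\eps^{-1})$ amortized reassignments per request.
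\end{theorem}

\subsection{A lower bound}

As in \cite{FKSW24,J26}, we use sizes that satisfy no short additive relation, so that holes have no cheap substitutes. To concentrate the resulting moves on one call, we let the calls play a random knockout tournament. The allocator cannot protect the winner, because it does not know who the winner will be.

\begin{theorem}\label{thm:lower}
Let $R=\min\{M,1/\eps\}$, with $R=M$ for $\eps=0$. Let $k\ge2$ and $d\ge1$ be integers such that
\[
512\,k(d+1)16^k\le R .
\]
For every randomized allocator with fixed-band slack $\eps$, there are a fixed request sequence with at most $3k2^d$ insertions and a fixed call $x$ in it such that $\mathbb E[\mu(x)]\ge kd/64$.

In particular, if $R$ is large enough and $\log^2R\le N\le2^{\sqrt R}$, then $N$ insertions suffice to force $\mathbb E[\mu(x)]=\Omega(\log R\log N)$.
\end{theorem}
\begin{proof}
Let $u=\lfloor\eps M\rfloor+1$, so that $\eps M<u\le2M/R$, and let $U=32\cdot16^k$. The sizes of \emph{ordinary} calls are drawn independently and uniformly from $\{u,2u,\dots,Uu\}$. A \emph{squeeze} inserts a \emph{filler} call of size $M-V$ and then deletes it. The layout of a squeeze is the one in which the filler is present.

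\medskip\noindent{\bf The sequence.}
A \emph{team} consists of $k$ ordinary calls. A team of rank $0$ is built by inserting $k$ new calls. A team of rank $j+1$ is built by building two teams of rank $j$, one after the other, and holding a \emph{contest of rank $j$} among their $2k$ calls. The contest has $k$ rounds. Each round consists of a squeeze, the deletion of a uniformly random remaining contestant, and a second squeeze. The $k$ survivors form the new team. We build one team of rank $d$ and choose a uniformly random member of it as the \emph{winner}. All these choices are independent of the sizes and of the allocator.

There are $k2^d$ ordinary calls and $2k(2^d-1)$ fillers. During a contest of rank $j$, the live ordinary calls are the contestants and at most one waiting team of each rank $j+1,\dots,d-1$. The total size of the live ordinary calls never exceeds $k(d+1)Uu\le M/8$. Thus each filler is longer than half of the band $[0,(1+\eps)M]$.

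\medskip\noindent{\bf One round.}
Fix a round of a contest of rank $j$. Give each contestant the \emph{price} $1$, and each member of a waiting team of rank $i$ the price $2^{i-j}$. Let $\varphi$ and $\varphi'$ be the layouts of the two squeezes. Say that a surviving ordinary call is \emph{displaced} if its positions in $\varphi$ and $\varphi'$ differ. We claim that
\begin{equation}\label{eq:round}
\mathbb E[\text{total price of the displaced calls}]\ge k/32 .
\end{equation}

Consider vectors $a$ with entries in $\{-1,0,1\}$, indexed by the ordinary calls that are live at the start of the round. The round is \emph{bad} if $\sum_y a_ys(y)=0$ for some $a\ne0$ whose support has total price at most $k$. The number of vectors whose support has price at most $k$ is at most
\[
2^k\prod_y\bigl(1+2\cdot2^{-\mathrm{price}(y)}\bigr)
\le2^k\cdot2^{2k}\cdot\exp\Bigl(2k\sum_{i\ge1}2^{-2^i}\Bigr)\le16^k .
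\]
The set of live calls is independent of the sizes, so each non-zero vector gives a zero sum with probability at most $1/U$. The round is therefore bad with probability at most $1/32$.

In $\varphi$, let the \emph{shadow} of an ordinary call $y$ be the interval between $y$ and the end of the band, on the side away from the filler. For a contestant $x$, let $b(x)$ be the number of contestants whose shadow contains $x$. Suppose that the round is not bad and that $x$ is deleted. We show that the displaced calls have price at least $\min\{k,b(x)\}$.

This is clear if all the $b(x)$ contestants are displaced. Otherwise one of them, $y$, has the same position in both layouts. Its shadow is shorter than half of the band, so it contains a filler in neither layout. Both layouts have exactly $\eps M$ free space. The total sizes of the calls in this shadow under $\varphi$ and under $\varphi'$ thus differ by at most $\eps M<u$. As both are multiples of $u$, they are equal. Cancelling the common calls leaves a relation $\sum_z a_zs(z)=0$ whose support consists of $x$ and of displaced calls. The round is not bad, so this support has price at least $k+1$. The displaced calls then have price at least $k$.

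At the start of the round there are $c$ contestants, where $k<c\le2k$. The sum of all $b(x)$ is the number of pairs of contestants on the same side of the filler, which is at least $\frac c2(\frac c2-1)$. The deleted call is chosen independently of $\varphi$, so $\mathbb E[b(x)]\ge(c-2)/4\ge k/8$. Since $b(x)\le2k$, we get $\mathbb E[\min\{k,b(x)\}]\ge k/16$. Bad rounds account for at most $k/32$ of this expectation, which proves (\ref{eq:round}).

\medskip\noindent{\bf The winner.}
Condition on everything up to the end of the round. A member of a waiting team of rank $i$ becomes the winner with probability $2^{i-d}/k$. A surviving contestant does so with probability at least $2^{j-d}/k$. In both cases the probability is at least $2^{j-d}/k$ times the price. By (\ref{eq:round}), the winner is reassigned during this round with probability at least $2^{j-d}/32$.

The contests of rank $j$ have $k2^{d-j-1}$ rounds in total, and different rounds consist of different requests. So each of the $d$ ranks contributes at least $k/64$ to the expected number of reassignments of the winner. By averaging, we can fix the sizes, the deletions and the winner.

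For the last statement of the theorem, take $k=\lfloor(\log R)/10\rfloor$ and $d=\lfloor(\log N)/2\rfloor$.
\end{proof}

Taking $k=2$ gives the bound $\Omega(\min\{R,\log N\})$ for all sufficiently large $R$ and $N$. For slack $0$, keeping the calls without gaps in the order of arrival moves each call fewer than $M$ times, because it only moves to the left. Together with Theorem~\ref{thm:percall}(a), this shows that the optimal number of reassignments per call at full load is $\min\{M,\log N\}$, up to a factor polylogarithmic in $M$.

\section{Conclusion}

Calls of arbitrary sizes can be kept perfectly packed while each of them is disturbed only polylogarithmically often, and a logarithmic dependence on both the bandwidth and the number of calls is unavoidable. The same weighted allocator reduces the dependence on $1/\eps$ in cost-oblivious reallocation from nearly linear to polylogarithmic.

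Three questions remain. First, at full load our upper and lower bounds differ by a factor $O(\log^3M\log\log M)$ in the main range of $N$. Second, the bound of Theorem~\ref{thm:oblivious} depends on $\log\log M$, while that of \cite{B17} does not depend on $M$; we do not know whether this dependence can be removed. Third, we have counted only reassignments. The piles of Lemma~\ref{lem:pile} can be found by exhaustive search, and we make no claim about the running time.

\section*{Appendix}

A \emph{sunflower} with $p$ petals is a family of $p$ distinct sets whose pairwise intersections are all equal. We use the following theorem of Bell, Chueluecha and Warnke \cite[Theorem~1]{BCW21}, which refines \cite{ALWZ21}. \emph{There is a constant $c\ge4$ such that, for all integers $p,h\ge2$, every family of at least $(cp\log h)^h$ distinct $h$-element sets contains a sunflower with $p$ petals.}

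\begin{proof}[Proof of Lemma~\ref{lem:pile}]
Put $y=|Y|$, $\lambda=16c\log h$ and $p=\lfloor y/(8ch\log h)\rfloor$. If $p\le1$, then $y<\lambda h$, and a single bundle of $\min\{y,h\}$ calls without waste is the required pile. So let $p\ge2$. Then
\[
y/\lambda\le ph\le y/2 .
\]
Round every size up to a multiple of $2^{-h}\sigma$. The rounded total size of a set of $h$ calls takes at most $h2^h\le4^h$ values.

Any set of at least $y/2$ calls has at least $(y/(2h))^h$ subsets of cardinality $h$. At least $(y/(8h))^h\ge(cp\log h)^h$ of them have the same rounded size, and $p$ of these form a sunflower. Removing their common intersection leaves $p$ disjoint non-empty sets. They have the same cardinality, at most $h$, and the same rounded size.

Start with $p$ empty bundles. While the bundles have fewer than $h$ calls each, at least $y/2$ calls are unused. Find $p$ sets as above among the unused calls and add one to each bundle. In the end the bundles have a common cardinality in $[h,2h)$ and a common rounded size, which we take as the width. The pile has at least $ph\ge y/\lambda$ calls, and the rounding adds at most $2^{-h}\sigma$ per call.
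\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pages}]
Let $r=\lceil8/\eps\rceil$ and $\delta=1/r$. Round the sizes up to powers of $1+\delta$ and the weights up to powers of two. The \emph{type} of a call is the pair of rounded values. There are $O(r\Lambda^2)$ types.

Each type has a list of slots of its rounded size, and its calls occupy an initial segment of the list. A new call takes the first empty slot. When a call other than the last one leaves, the last call takes its slot. These moves cost at most twice the total inserted weight.

Cut the list into \emph{pages}: first $2r$ pages with one slot each, and then $r$ pages with $2^i$ slots each for $i=1,2,\dots$. A page is \emph{opened} when one of its slots is needed. A page with one slot is \emph{closed} as soon as it is empty. A larger page is closed when the preceding page becomes empty. The open pages are the calls of an instance of Theorem~\ref{thm:weighted} with slack $\delta$. The size and the weight of a page are those of its type, multiplied by its number of slots.

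If the last open page of a type has one slot, then no open slot is empty. Suppose that it has $q\ge2$ slots. At least $rq$ slots precede it and the preceding page is non-empty. So at least $(r-1)q$ slots are occupied, while at most $2q$ open slots are empty. It follows that a type has at most $r(\Lambda+2)$ open pages, and that all calls lie in an initial interval of length at most
\[
(1+\delta)^2\Bigl(1+\frac2{r-1}\Bigr)V\le(1+\eps)V .
\]
We may take $n=O(r^2\Lambda^3)$, and hence $h=O(L)$.

Before a page with $q\ge2$ slots is opened, the preceding page must go from empty to full, which takes at least $q/2$ insertions into that page. These insertions are different for different openings. A page with one slot is opened by an insertion into it. The total weight of the opened pages is thus at most three times the inserted rounded weight. Moving a page moves calls of total weight at most the weight of the page. The bound now follows from Theorem~\ref{thm:weighted}.
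\end{proof}

For the last proof we use the following result of Fori\v{s}ek et al.\ \cite[Theorems~1 and~2, Section~4]{F07}. \emph{For a code tree of any height, there is a deterministic online algorithm that serves every sequence of requests that stays within the bandwidth, using $O(1)$ amortized reassignments per request. It keeps the free bandwidth to the left of every code smaller than the size of that code.} In particular, the codes lie in an initial interval whose length is at most their total size plus the largest size. Packing tiny objects into pieces whose lengths are powers of two is an idea also used in \cite{K23}.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Divide all lengths by $M$, so that $V\le1$ and the band has length $1+\eps$. Let $r=\lceil18/\eps\rceil$ and $\delta=1/r$. A call is \emph{large} if its size exceeds $\delta^3$, and \emph{small} otherwise. Let $V_1$ and $V_0$ be the total sizes of the live large and small calls.

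There are at most $r^3$ live large calls. We handle them by Theorem~\ref{thm:weighted} with unit weights and slack $\delta$, starting from the right end of the band. They occupy length at most $(1+\delta)V_1$ and cause $O(\log^3r\log\log r)$ amortized reassignments.

Round the size of each small call up to the nearest number of the form $2^{-i}/q$, with integers $i$ and $r\le q<2r$. This increases it by a factor of at most $1+\delta$. The pair $(i,q)$ is now its type; there are finitely many types, as all sizes are at least $1/M$. Keep each type in a list of slots as in the previous proof, but cut the list into pages of $q$ slots each. A page has length $2^{-i}\le4\delta^2$. At most $r$ types share a page length, so one page of every type takes total length at most $8\delta$.

The first page of each type has a permanent place in $[0,8\delta]$. Any other page is opened when it is needed and closed when the preceding page becomes empty. A type with $a$ calls has at most $a/q+1$ such pages open. Their total length over all types is at most $(1+\delta)V_0+8\delta\le2$. Their lengths are powers of two, so we can manage them by the algorithm of \cite{F07}, in a code tree of length $2$ that starts at position $8\delta$. Only an initial part of this tree is used, and the small calls lie in $[0,(1+\delta)V_0+16\delta+4\delta^2]$. Since
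\[
(1+\delta)(V_0+V_1)+16\delta+4\delta^2\le1+18\delta\le1+\eps ,
\]
the small and the large calls do not overlap.

Each opening is preceded by at least $r$ insertions into the preceding page, and these are different for different openings. After $I$ insertions of small calls, the code tree has therefore received at most $2I/r$ requests and has moved $O(I/r)$ pages. Each page holds fewer than $2r$ calls, and each deletion moves at most one further call within its list. The small calls thus cause $O(I)$ reassignments in total.
\end{proof}

\end{document}
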